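# Proof of an intermittency transition to strange nonchaotic attractors in the quasiperiodically driven Duffing oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strange nonchaotic attractors (SNAs) of the two-frequency parametrically driven Duffing oscillator have so far been known from simulation and experiment. We prove that they exist. For almost every frequency ratio $\Omega>1$, they occupy a set of positive volume in the space of the damping and the two drive amplitudes. As the damping is lowered, two smooth tori give way to an intermittently hopping SNA, which attracts almost every orbit in a trapping region. We obtain the hopping rate, and show that the probability of a positive finite-time Lyapunov exponent never vanishes but decays at least exponentially. The results concern strong damping and a strong primary drive.

## I. Introduction

Quasiperiodic forcing can produce attractors which are geometrically irregular although nearby orbits converge on them. These SNAs were introduced by Grebogi *et al.* [1] and observed in a magnetoelastic ribbon [2]. A standard model of the ribbon [3] is

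$$\ddot x+h\dot x-[1+A(R\cos t+\cos\Omega t)]x+x^3=0. \tag{1}$$

Venkatesan, Lakshmanan, Prasad and Ramaswamy [4] found intermittent routes [5] to SNAs in Eq. (1) numerically. In their Type-I transition, lowering $h$ turns a torus confined to one well into an SNA hopping between the wells. Kim, Lim and Ott [6] later traced the intermittent route, also numerically, to a collision with a ring-shaped unstable set.

Existence proofs are available for other systems. They cover pinched maps [7], projective actions of linear cocycles [8], specially forced quadratic maps [9], circle maps [10], scalar differential equations [11], and models built on a linear or topological structure [12]. The closest to our setting is due to Rajasekar [13], who treats forced circle diffeomorphisms with hopping between two sinks, for a positive-measure set of frequencies. Exponential bounds on the probability of positive finite-time exponents were proved for pinched maps by Remo, Fuhrmann and Jäger [14], who left the non-pinched case open. We know of no published proof of an SNA in Eq. (1), whose return map has two-dimensional fibres and is neither pinched nor monotone.

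Our aim is to give such a proof, without modifying the equation. The removal of resonant frequencies follows an idea of Refs. [8,10,15]. Here we estimate these frequencies with Yomdin's reparametrization and quantitative Sard theorems [16,17], which allows the return map to have folds.

Section II states the result and constructs the attractor. Section III treats its strangeness and its finite-time exponents, and Sec. IV gives a summary and the limitations. Two technical estimates are proved in the Appendices.

## II. The parametrically driven Duffing oscillator

Put $\omega=1/\Omega$ and sample the state $z$ of Eq. (1) at the times $2\pi n/\Omega$. Let $2\pi\theta$ be the phase of the drive $\cos t$ half a sampling period later. This gives the return map

$$(\theta,z)\mapsto(\theta+\omega,f_\theta(z)),\qquad \theta\in\mathbb T=\mathbb R/\mathbb Z,$$

where $f_\theta$ is an odd diffeomorphism of the plane. Write $\theta_n=\theta+n\omega$ and $z_n=f^n_\theta(z)$.

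Because of the symmetry, we consider invariant graphs of the form $\mathcal Z(\theta)=\{\pm Z(\theta)\}$, with $Z$ measurable. Their largest nontrivial Lyapunov exponent and their fraction of positive finite-time exponents are

$$\Lambda=\lim_{n\to\infty}\tfrac1n\log\|Df^n_\theta(Z(\theta))\|,\qquad F_+(n)=\big|\{\theta:\|Df^n_\theta(Z(\theta))\|>1\}\big|.$$

Here $|\cdot|$ applied to a set denotes Lebesgue measure. A *hop* is a change in the sign of $x$ from one sample to the next.

**Theorem.** For almost every $\Omega>1$ and every $\varepsilon\in(0,\frac12)$, there is a set of pairs $(A,R)$ of positive area with the following property. There is an interval of damping values, on which $h^2$ is an increasing affine function of $\mu\in[0,2]$. For each $\mu$ there is a trapping region $\mathbb T\times D$, where $D$ is a parallelogram centred at the origin.

**(a)** If $\mu\ge1+\varepsilon$, two smooth invariant curves of the return map, one in $x>0$ and one in $x<0$, together attract almost every point of $\mathbb T\times D$.

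For all $\mu\in[0,1-\varepsilon]$ outside a set of measure less than $\varepsilon$, the following hold instead.

**(b)** An invariant graph $\mathcal Z$ with $\Lambda<0$ attracts almost every point of $\mathbb T\times D$ exponentially fast. Every function that equals $\mathcal Z$ almost everywhere is discontinuous at almost every $\theta$.

**(c)** The frequency $\nu$ of hops on $\mathcal Z$ satisfies
$$\Big|\frac{\pi\nu}{\arccos\mu}-1\Big|<\varepsilon .$$

**(d)** There are $C_*,c_*>0$ such that $0<F_+(n)\le C_*e^{-c_*n}$ for all $n\ge1$.

Part (b) says that $\mathcal Z$ is an SNA. By (c), the mean laminar length $1/\nu$ is close to $\pi/\arccos\mu$. This function behaves as $\pi[2(1-\mu)]^{-1/2}$ near $\mu=1$, with the exponent of Type-I intermittency.

### A. The return map

Fix $r=1000$. For $\kappa\in[\frac18,\frac14]$ and $\mu\in[0,2]$, let

$$g(u)=\frac{u}{\sqrt{1+u^2}},\qquad s(\theta)=\kappa(\mu+\cos2\pi\theta),\qquad T_\theta(u)=Kg(u)\big[1+s(\theta)-g(u)^2\big].$$

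**Proposition.** Let $J\subset(0,1)$ be a compact interval and let $K_0\ge1$. There are a bounded open interval $\mathcal B$, a continuous function $K:\mathcal B\to(K_0,2K_0)$, and positive continuous functions $c_0,c_1,c_2$ of $(B,\omega)\in\mathcal B\times J$ such that the following holds. For

$$A=B/\omega^2,\qquad R=c_2\kappa,\qquad h^2=c_0+c_1\kappa\mu, \tag{2}$$

there are linear coordinates $z=(u,v)$, with $x$ a positive multiple of $u+v$, in which

$$f_\theta(z)=(T_\theta(u),0)+e(\omega,\theta,z),\qquad \|e\|_{C^r(J\times\mathbb T\times D)}\le K^{-r}. \tag{3}$$

Here $D=[-3K,3K]\times[-1,1]$.

The proof is in Appendix A. From now on $|\mu-1|\ge\varepsilon$, and $K_0$ is sufficiently large in terms of $\varepsilon$. In this section and in Appendix B, the constants $c,C>0$ do not depend on $K$. Since $|T_\theta|\le7K/4$, the region $D$ is trapping.

Define the convex sets $H^\pm=\{z\in D:\pm u\ge2K^{1/2}\}$ and their union $H$. The set of critical phases is

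$$I=\{\theta:|s(\theta)|\le3K^{-1/3}\}.$$

For $\mu\ge1+\varepsilon$ it is empty. For $\mu\le1-\varepsilon$ it consists of two intervals of length at most $CK^{-1/3}$, on which $|s'|\ge c$.

**Lemma 1.**

1. On $D$ we have $\|Df_\theta\|\le K^{3/2}$ and $|\partial_\theta f_\theta|\le CK$. On $H$ we have $\|Df_\theta\|<K^{-1/2}$.
2. If $f_\theta(z)\notin H$ and $|T'_\theta(u)|\le2K^{1/2}$, then $\theta\in I$ and $|g(u)|\ge\frac12$.
3. If $z\in H$ and $\theta\notin I$, then $f_\theta(z)\in H$, and a hop occurs exactly when $s(\theta)<0$.

*Proof.* With $\varpi=1/(1+u^2)$ we have

$$T_\theta=Kg(u)(s+\varpi),\qquad T'_\theta=K\varpi^{3/2}(s+3\varpi-2),\qquad -\tfrac14\le s\le\tfrac34 .$$

Parts 1 and 3 follow directly.

In part 2 we must have $|u|>\frac14$, since otherwise $T_\theta'\ge K/2$. Then $|T_\theta|\le3K^{1/2}$ gives $|s+\varpi|\le13K^{-1/2}$, and hence $s+3\varpi-2\le-1$. The bound on $T'_\theta$ now gives $\varpi\le2K^{-1/3}$, which implies both conclusions. ∎

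### B. Valleys and resonant frequencies

Along an orbit segment in $D$, choose nonzero row vectors with $\ell_i=\ell_{i+1}Df_{\theta_i}(z_i)$, and put $S_i=-\log_K|\ell_i|$. The sequence $S_i$ falls during contraction and rises during expansion.

A time $m$ is a *pit of slope $\xi$ and width $L$* if

$$S_i\ge S_m-\xi|i-m|\qquad\text{for }|i-m|\le L.$$

It is a *valley of width $w$* if the stronger condition

$$S_i\ge S_m+\tfrac14|i-m|\qquad\text{for }|i-m|\le w$$

holds. In both definitions the segment must contain all the times concerned.

The second column of $Df_\theta$ is $O(K^{-r})$. Consequently

$$|\ell_i|\ge K^{-1/2}|\ell_{i+1}|\quad\Longrightarrow\quad|\ell_i^{(2)}|\le K^{-2}|\ell_i|, \tag{4}$$

where $\ell_i^{(2)}$ is the second component.

Let $m$ be a pit of slope $\frac12$ and width 1. Then (4) applies to $\ell_m$, and $z_m\notin H$ by Lemma 1. Also $|\ell_{m-1}|\le K^{1/2}|\ell_m|$, so $|T'_{\theta_{m-1}}(u_{m-1})|\le2K^{1/2}$. Part 2 of Lemma 1 gives

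$$\theta_{m-1}\in I,\qquad |\ell_m\,\partial_\theta f_{\theta_{m-1}}(z_{m-1})|\ge cK|\ell_m|. \tag{5}$$

Put $V_0=I+\omega$. For $w\ge1$, let $V_w$ be the set of phases $\theta_m$ at which some segment, with some choice of row vectors, has a valley of width $w$. These sets are compact, and by (5) they decrease with $w$.

Call $\omega$ *resonant* if

$$V_w\cap(V_w+n\omega)\neq\emptyset\quad\text{for some }w\ge0\text{ and }1\le n\le256(w+1)^2 .$$

For each $w$ and $n$, this is a closed condition on the parameters.

**Lemma 2.** Fix $B,\kappa,\mu$. For all $\omega\in J$ and $w\ge0$ we have $|V_w|\le K^{-(w+1)/10}$. The resonant $\omega\in J$ have measure at most $2K^{-1/10}$.

The proof is in Appendix B. Until the end of Sec. III B, we take $\omega$ irrational and nonresonant.

**Lemma 3.** A pit of slope $\frac18$ and width $L\ge1$ is a valley of width $\lfloor L/16\rfloor$, and its phase lies in $V_{\lfloor L/16\rfloor}$.

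*Proof.* Put $\xi_j=\frac14+2^{-j-2}$, $w_0=0$, and $w_j=8^{j-1}$ for $j\ge1$. Let $(P_j)$ be the assertion that every pit of slope $\xi_j$ and width $16^j$ has its phase in $V_{w_j}$. Equation (5) proves $(P_0)$, and also the case $L=1$.

Assume $(P_j)$. Let $m$ be a pit of slope $\xi\in[0,\xi_j)$ and width $L$, where $2\cdot16^j\le L\le2\cdot16^{j+1}$. We claim that $m$ is a valley of width $\lfloor(\xi_j-\xi)L/2\rfloor$.

Otherwise there is a time $q$, at distance $n\le(\xi_j-\xi)L/2$ from $m$, with $S_q<S_m+n/4$. As in Ekeland's variational principle [18], let $m'$ minimize $S_i+\xi_j|i-q|$ over $|i-m|\le L$. Comparison with $i=q$ shows that $m'\ne m$ and that

$$S_m-\xi|m'-m|+\xi_j(|m'-m|-n)\le S_q<S_m+n/4 .$$

Thus $(\xi_j-\xi)|m'-m|<n$, so $|m'-m|<L/2$.

By the triangle inequality, $m'$ is a pit of slope $\xi_j$ and width $16^j$. So is $m$. Both phases therefore lie in $V_{w_j}$, while

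$$0<|m'-m|<16^{j+1}\le256(w_j+1)^2.$$

This contradicts nonresonance and proves the claim.

Taking $\xi=\xi_{j+1}$ and $L=16^{j+1}$ gives $(P_{j+1})$, so the claim holds for every $j$. Taking $\xi=\frac18$ gives the lemma. ∎

### C. The attractor

Define the set of good phases and a recovery time by

$$\mathcal G=\{\theta:\ \theta+m\omega\notin V_{\lfloor|m|/16\rfloor}\text{ for all }m\in\mathbb Z\},$$

$$N(\theta)=\sup\big(\{0\}\cup\{j\ge1:\theta-j\omega\in V_{\lfloor j/16\rfloor}\}\big).$$

Then $N=0$ on $\mathcal G$, and Lemma 2 gives

$$|\mathbb T\setminus\mathcal G|\le64K^{-1/10},\qquad|\{N\ge j\}|\le2K^{-j/160}. \tag{6}$$

**Lemma 4.** Let $\theta\in\mathcal G$, $z_0\in H$ and $0\le q<n$. Then

$$\|Df^{\,n-q}_{\theta_q}(z_q)\|\le K^{-(n-q)/8+2N(\theta_n)}. \tag{7}$$

If also $\theta_n\in\mathcal G$, then $z_n\in H$.

*Proof.* Take any unit vector $\ell_n$, and let $m$ minimize $S_i+|i-q|/8$ over $0\le i\le n$. Since $z_0\in H$, we have $S_1<S_0-\frac12$, so $m\neq0$.

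If $m<n$, then $m$ is a pit of slope $\frac18$ and width $\min(m,n-m)$. Lemma 3 and $\theta\in\mathcal G$ exclude $m\le n-m$. Hence $j=n-m$ is either zero or the width of that pit, and in both cases $j\le N(\theta_n)$. Now

$$S_n\le S_m+\tfrac32j\le S_q-\tfrac18|m-q|+\tfrac32j\le S_q-\tfrac18(n-q)+2j .$$

As $\ell_n$ was arbitrary, this proves (7).

If $\theta_n\in\mathcal G$, then $\theta_{n-1}\notin I$, and (7) with $q=n-1$ gives $|T'_{\theta_{n-1}}(u_{n-1})|\le2$. Lemma 1 then gives $z_n\in H$. ∎

*Construction of the graph.* For almost every $\theta$, the time $N(\theta)$ is finite and $\theta-n\omega\in\mathcal G$ for infinitely many $n\ge1$. For these $n$, the compact sets $f^n_{\theta-n\omega}(H)$ are nested by Lemma 4. Each consists of the image of $H^+$ and its negative, and the diameter of that image tends to zero by (7).

Their intersection is therefore a measurable invariant graph $\mathcal Z(\theta)=\{\pm Z(\theta)\}$. It lies in $H$ for almost every $\theta\in\mathcal G$, so by invariance it is nonzero almost everywhere. Starting Lemma 4 at an earlier good time gives

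$$\|Df^n_\theta(Z(\theta))\|\le K^{-n/8+2N(\theta_n)}\qquad\text{for almost every }\theta. \tag{8}$$

By (6) and the Borel–Cantelli lemma, $N(\theta_n)=O(\log n)$ almost surely. Hence $\Lambda\le-\frac18\log K$.

*Attraction.* Suppose that an orbit with a typical phase lies in $H$ at some good time. It then shares a convex component of $H$ with a point of $\mathcal Z$, and (7) shows that it converges exponentially to $\mathcal Z$.

We show that the remaining initial points form a null set. Since the fibre maps are diffeomorphisms, we may start at a phase $\theta\in\mathcal G$ that has infinitely many good times $n\ge1$.

At such a time, suppose that $z_n\notin H$. Take $\ell_n=(1,0)$ and minimize $S_i+(n-i)/8$ over $0\le i\le n$. Lemma 1 gives $|T'_{\theta_{n-1}}(u_{n-1})|>2K^{1/2}$, so $n$ is not a minimizer. Interior minimizers are excluded by Lemma 3, because both ends are good.

The minimizer is thus 0, which gives $|\ell_0|\ge K^{n/8}$ and $|\ell_0|\ge|\ell_1|$. Since $\ell_0$ is the gradient of $u_n$, Eq. (4) yields

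$$|\partial u_n/\partial u_0|\ge\tfrac12K^{n/8}.$$

By Lemma 6 in Appendix B, each horizontal line in $D$ is covered by at most $CK^{7n/r}$ maps of $[0,1]$, along each of which $u_n$ has derivative at most $K$. The points of that line with $z_n\notin H$ therefore have measure at most $CK^{1+7n/r-n/8}$. This tends to zero, so almost every point is attracted to $\mathcal Z$.

### D. Tori and intermittent hopping

Let $\mu\ge1+\varepsilon$. All the sets $V_w$ are then empty, so no frequency is resonant. By Lemma 1, $f_\theta$ contracts each of $H^\pm$ into itself. A smooth uniform fibre contraction over a rotation has a unique invariant graph, and that graph is smooth [19]. Together with Sec. II C, this proves (a).

Let $\mu\le1-\varepsilon$. For almost every $\theta\in\mathcal G\setminus I$, a hop occurs on $\mathcal Z$ exactly when $\cos2\pi\theta<-\mu$. The ergodic theorem and (6) give

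$$\nu=\frac{\arccos\mu}{\pi}+O(K^{-1/10}),$$

which proves (c).

## III. Strangeness and finite-time Lyapunov exponents

In this section $\mu\le1-\varepsilon$. Let $\mathcal A$ be the support of the invariant measure that lies over Lebesgue measure and gives equal weight to $\pm Z(\theta)$.

### A. Discontinuity of the graph

**Lemma 5.** There is no $q\ge1$ such that $\|Df^q_\theta(z)\|\le\frac14$ throughout $\mathcal A$.

*Proof.* Suppose that there is. We first deduce continuity, in the spirit of Ref. [20]. For some $\delta>0$, the map $f^q_\theta$ is $\frac12$-Lipschitz on the $\delta$-ball about $z$ whenever $(\theta,z)\in\mathcal A$. Put

$$\Delta_t(\theta)=\min_\pm|Z(\theta+t)\pm Z(\theta)|.$$

Almost everywhere on $\{\Delta_t\le\delta\}$ we have

$$\Delta_t(\theta+q\omega)\le\tfrac12\Delta_t(\theta)+C'|t|.$$

For small $t$ this set is forward invariant under rotation by $q\omega$. It has positive measure, because translation is continuous in $L^1$. It therefore has full measure, and $\|\Delta_t\|_\infty\le2C'|t|$.

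It follows that the matrix $ZZ^{\mathsf T}$ has a Lipschitz version, so $\mathcal Z$ has a continuous version. This version is invariant at every phase. It never vanishes, since one zero would produce a dense set of zeros. Hence $Z$ can be chosen continuously on any real interval of phases.

By (6), there are phases $\theta_a,\theta_b\notin I$ at which $Z\in H$, with $s(\theta_a)>0>s(\theta_b)$. A hop occurs at $\theta_b$ but not at $\theta_a$. Consequently either the arc of the graph between these phases, or its image, joins $H^+$ to $H^-$.

Consider the strip $\Sigma=\{|u|\le\frac14\}$. Since $\pm T_\theta(\pm\frac14)\ge K/8$ for all $\theta$, the image of any path crossing $\Sigma$ contains another path crossing $\Sigma$. Nested subpaths give a point of the graph whose forward orbit stays in $\Sigma$.

However, the graph lies outside $\Sigma$ over a neighbourhood of $\theta_a$, and every orbit of the rotation visits that neighbourhood. This is a contradiction. ∎

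The set of phases over which $\mathcal A$ has more than two points is forward invariant, so it has measure zero or one. If it had measure zero, every invariant measure on $\mathcal A$ would be carried by $\mathcal Z$, and would have exponent at most $-\frac18\log K$.

We use the semi-uniform ergodic theorem [20]. It states that if a continuous subadditive sequence on a compact system has growth rate at most $\Lambda_0$ for every invariant measure, then its maximum has growth rate at most $\Lambda_0$. Applied to $\log\|Df^n\|$, this would contradict Lemma 5.

So $\mathcal A$ has more than two points over almost every phase. Over a continuity point of any version of $\mathcal Z$, it has at most two. This completes the proof of (b).

### B. Positive finite-time exponents

By (8), a positive exponent at time $n$ requires $N(\theta_n)>n/16$. Equation (6) then gives

$$F_+(n)\le2K^{-n/2560}.$$

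Using a different norm on the plane changes only the prefactor.

Suppose that $F_+(n)=0$ for some $n$, in any norm. Then all the derivatives $Df^j$ are uniformly bounded almost everywhere on the graph. A valley of width $w$ forces $\|Df^w\|\ge K^{w/4}$, so valleys on typical orbits of the graph have bounded width. By Lemma 3, their pits of slope $\frac18$ have width at most some $L_*$.

The proof of Lemma 4 then gives $\|Df^q\|\le K^{-q/8+2L_*}$ almost everywhere on the graph, and by continuity on all of $\mathcal A$. This contradicts Lemma 5 and proves (d).

### C. Measure of the parameter set

For $\omega\in J$, let $M(\omega)$ be the measure of the resonant $\mu\in[0,1-\varepsilon]$, averaged over $(B,\kappa)$. Lemma 2 and Fubini's theorem give $\int_JM\,d\omega\le2K_0^{-1/10}$. Thus $M(\omega)<\varepsilon$ outside a set of frequencies of measure at most $2K_0^{-1/10}/\varepsilon$.

For each remaining irrational $\omega$, the pairs $(B,\kappa)$ whose resonant $\mu$ have measure less than $\varepsilon$ form a set of positive area. By (2), so do the corresponding pairs $(A,R)$.

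Letting $K_0\to\infty$ shows that the conclusion holds for almost every $\omega\in J$. Countably many choices of $J$ and $\varepsilon$ finish the proof of the theorem. ∎

## IV. Conclusion

We have shown that, for almost every $\Omega>1$, Eq. (1) has SNAs on a set of parameters $(h,A,R)$ of positive volume. They replace a pair of smooth tori as the damping is lowered, in the same order as in the Type-I transition of Ref. [4]. The eventual exponential decay of $F_+$ anticipated there holds as an upper bound. This extends the upper bound of Ref. [14] to a non-pinched flow.

The result has four limitations.

- It concerns large $h$, with $A$ of order $h^2$ and $R$ exponentially small. It does not cover the numerical parameter values of Ref. [4].
- It does not decide whether a prescribed frequency, such as the golden mean, is exceptional.
- It locates the transition only within the window $|\mu-1|<\varepsilon$. The square-root law is proved outside that window.
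- It does not treat the Type-III route or the fractal dimension of the attractor.

## Appendix A: The limit of the return map

### 1. The linear equation

Put $\tau=\Omega t$, $k=h\omega/2$, $B=A\omega^2$ and $y=\omega e^{k\tau}x$. On one period, $0\le\tau\le2\pi$, Eq. (1) becomes

$$y''=\big[k^2+\omega^2+B\cos\tau+BR\cos(2\pi\theta+\omega(\tau-\pi))\big]y-e^{-2k\tau}y^3. \tag{A1}$$

The next period starts from the data $e^{-2\pi k}(y,y')(2\pi)$.

Let $E_p(B)$, $p=0,1,\dots$, be the Neumann eigenvalues of $-d^2/d\tau^2+B\cos\tau$ on $[0,\pi]$. By the min–max principle, $E_p$ is continuous, $E_p\ge p^2-B$, and $E_p/B\to-1$ as $B\to\infty$.

Fix $1<a_-<a_+$, to be specified below. There is then an interval $\mathcal B_p\subset(p^2,\infty)$ on which $E_p=-\lambda^2$, with $\lambda>0$, and $a=B/\lambda^2$ has range $[a_-,a_+]$.

All limits below are taken as $p\to\infty$, so that $\lambda\to\infty$, and are uniform in the parameters. We write $f_1\lesssim f_2$ for $f_1\le e^{o(\lambda)}f_2$, and $f_1\simeq f_2$ if this holds in both directions.

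Let $W=1+a\cos\tau$. Define $\frac\pi2<\tau_1<\tau_2<\tau_3<\pi$ by $W=\frac12,\frac14,0$, respectively. Put $P(\tau)=\int_0^\tau\sqrt{\max(W,0)}$ on $[0,\pi]$, extend it evenly about $\pi$, and set

$$\Phi=e^{\lambda P},\qquad Q(\tau)=\int_{\pi/2}^\tau(1-P').$$

The function $P$ is concave. The function $Q\ge0$ vanishes only at $\pi/2$. The difference $P-Q$ increases up to $\tau_2$ and decreases afterwards.

Let $\varphi$ be the eigenfunction with $\varphi(0)=1$. It solves $y''=\lambda^2Wy$ and is even about $\pi$. Let $\chi$ be the solution that is odd about $\pi$ and satisfies $\chi\varphi'-\chi'\varphi=1$. Then

$$\begin{gathered}|\varphi|\lesssim\Phi,\quad|\chi|\lesssim\Phi^{-1}\ \text{ on }[0,2\pi],\qquad\varphi\simeq\Phi\ \text{ on }[0,\tau_3],\\ c/\lambda\le\chi\varphi\le C/\lambda\ \text{ on }[0,\tau_1].\end{gathered} \tag{A2}$$

To verify this, note that $m=\varphi'/(\lambda\varphi)$ solves $m'=\lambda(W-m^2)$ with $m(0)=0$. By comparison, $0\le m\le\sqrt{1+a}$ on $[0,\tau_3]$, and $m\to\sqrt W$ locally uniformly inside this interval. Thus $\varphi\simeq\Phi$ there.

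On $[\tau_3,\pi]$, the size $|y|+|y'|/\lambda$ of any solution changes by a factor $e^{o(\lambda)}$. Indeed, Gronwall's inequality bounds the factor by $e^{C\delta\lambda}$ on $[\tau_3,\tau_3+\delta]$, for any small $\delta$. On the remainder, the energy $y'^2+\lambda^2|W|y^2$ has logarithmic derivative bounded by $|W'/W|$.

Hence $|\varphi(\pi)|\simeq\Phi(\pi)$. Since $\chi'(\pi)=-1/\varphi(\pi)$, the bounds on $[\tau_3,\pi]$ follow. On $[0,\tau_3]$ we use

$$\chi\varphi(\tau)=\varphi(\tau)^2\Big[\frac{\chi(\tau_3)}{\varphi(\tau_3)}+\int_\tau^{\tau_3}\varphi^{-2}\Big].$$

As $\varphi$ is increasing, this gives $|\chi\varphi|\lesssim1$. For $\tau\le\tau_1$, only the integral up to $\tau_2$ matters, the other terms being exponentially small. In that range $\cosh(\lambda t/2)\le\varphi(\tau+t)/\varphi(\tau)\le e^{C\lambda t}$, which completes the proof of (A2).

### 2. Choice of parameters

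Put $\gamma=\chi(0)$, $X=\sigma e^{-\lambda\tau}\varphi$ and $\rho=\chi\varphi X^2$. Choose $\sigma>0$ so that $\int_0^{\tau_1}\rho=\frac12$. By (A2),

$$X_1:=\sigma e^{-\lambda\tau}\Phi\simeq e^{-\lambda Q}.$$

Define

$$\Gamma=\int_0^{2\pi}X^2\varphi^2\simeq e^{2\lambda\max(P-Q)},\qquad K=2\gamma e^{-2\pi\lambda}\Gamma,\qquad\eta_0=\frac{\Gamma}{\int_0^{2\pi}\varphi^2}\simeq\frac{\Gamma}{\Phi(\pi)^2}.$$

The number $\eta_0$ is exponentially small.

We have $P(\pi/2)\le\max(P-Q)\le P(\pi)$. At $a=1$, $P(\pi)=2\sqrt2<\pi$, while $P(\pi/2)>\pi$ for large $a$. We can therefore choose $a_\pm$ so that $K\to0$ at $a_-$ and $K\to\infty$ at $a_+$.

By continuity, for every large $p$ there is an open interval $\mathcal B\subset\mathcal B_p$ on which $K_0<K<2K_0$. We restrict $B$ to this interval, so that $\Gamma\simeq e^{2\pi\lambda}$.

Let

$$\hat c(\omega)=\frac{\int_0^{2\pi}\varphi^2\cos\omega(\tau-\pi)\,d\tau}{\int_0^{2\pi}\varphi^2\,d\tau}.$$

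The weight $\varphi^2$ concentrates on $|\tau-\pi|\le\pi-\tau_1<\pi/2$, so $\hat c\ge c>0$ on $[0,1]$. These entire functions are locally uniformly bounded. They therefore stay away from zero on a fixed complex neighbourhood of $J$.

Choose

$$k^2+\omega^2=\lambda^2+\eta_0(1+\kappa\mu),\qquad BR=\eta_0\kappa/\hat c(\omega).$$

This has the form (2), and $k=\lambda+O(1/\lambda)$. With $y=\sigma Y$, Eq. (A1) reads

$$Y''=\lambda^2WY+G,\qquad G=\eta(\tau)Y-\sigma^2e^{-2k\tau}Y^3 .$$

Here $|\eta|\le C\eta_0$, and the evenness of $\varphi$ gives $\int_0^{2\pi}\eta\varphi^2=\Gamma(1+s(\theta))$.

Write $(Y,Y')=\alpha(\varphi,\varphi')+\beta(\chi,\chi')$. Variation of constants gives

$$\alpha'=\chi G,\qquad\beta'=-\varphi G.$$

Our coordinates are $u=\alpha(0)$ and $v=\alpha(0)+2\gamma\beta(0)$, so that $x(0)=\sigma(u+v)/(2\omega)$. Since $\varphi$ is periodic and $\chi(\tau+2\pi)=\chi(\tau)-2\gamma\varphi(\tau)$, the return map is exactly

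$$f_\theta(u,v)=e^{-2\pi k}\big(\alpha(2\pi)-2\gamma\beta(2\pi),\ \alpha(2\pi)\big). \tag{A3}$$

We estimate it for $(\omega,\theta,u,v)$ in a fixed small complex neighbourhood of $J\times\mathbb T\times[-6K_0,6K_0]\times[-1,1]$, with $|\operatorname{Im}u|\le\frac12$. Constants may now depend on $K_0$.

### 3. The interval $[0,\tau_1]$

Away from $\pi/2$, the weight $\rho$ is exponentially small. Near $\pi/2$ it is comparable to $X^2/\lambda$, and $X'/(\lambda X)=m-1$ is arbitrarily small on a sufficiently small fixed neighbourhood. Since $\int\rho=\frac12$, it follows that $\sup\rho=o(\lambda)$.

Put $b=\beta\chi/\varphi$, so that $b(0)=(v-u)/2$. Then

$$\alpha'=\eta\chi\varphi(\alpha+b)-e^{2(\lambda-k)\tau}\rho(\alpha+b)^3,\qquad b'=-\frac{b}{\chi\varphi}-\alpha'.$$

As long as $|\alpha|+|b|$ stays below a fixed large bound, we have $\alpha'=o(\lambda)$. Hence $|b|\le|b(0)|e^{-c\lambda\tau}+o(1)$. It follows that $\alpha'+\rho\alpha^3$ has $L^1$ norm $o(1)$, and Gronwall's inequality gives

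$$\alpha(\tau)=u\Big(1+2u^2\int_0^\tau\rho\Big)^{-1/2}+o(1).$$

This expression is bounded, because $\operatorname{Re}u^2\ge-\frac14$. The assumed bound is therefore never reached, and

$$U:=\alpha(\tau_1)=g(u)+o(1).$$

Integrating $\beta'$ also gives

$$|\beta(\tau_1)|\lesssim1+\eta_0\Phi(\tau_1)^2+e^{2\lambda(P-Q)(\tau_1)}.$$

This is exponentially small compared with both $\Gamma$ and $\Phi(\tau_1)^2$.

### 4. The interval $[\tau_1,2\pi]$

Put $\Psi=0$ for $\tau<\pi$ and $\Psi=\Gamma/\Phi$ for $\tau\ge\pi$, and let $X_2=\sigma e^{-\lambda\tau}\Psi$. On $[\pi,2\pi]$ the function $\log X_2$ is convex. The endpoint values $X_2(\pi)\simeq\eta_0X_1(\pi)$ and $X_2(2\pi)\simeq X_1(0)$ are exponentially small.

We can therefore fix $\delta>0$ such that, on $[\tau_1,2\pi]$,

$$\eta_0,\quad X_1^2,\quad X_2^2,\quad|\beta(\tau_1)|/\Phi(\tau_1)^2\ \le\ e^{-7\delta\lambda}.$$

Consider the bound

$$|Y-U\varphi|\le e^{-\delta\lambda}\Phi+e^{\delta\lambda}\Psi. \tag{A4}$$

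It holds strictly at $\tau_1$. As long as it holds, $|G|\lesssim e^{-4\delta\lambda}(\Phi+\Psi)$. The ratio $\Psi/\Phi$ is nondecreasing, and $\Phi$ is nondecreasing up to $\pi$. Integration therefore gives

$$|\alpha-U|\lesssim e^{-4\delta\lambda}(1+\Psi/\Phi),\qquad\text{and}\qquad|\beta|\lesssim e^{-4\delta\lambda}\Phi^2\ \text{ for }\tau\le\pi. \tag{A5}$$

Let $G_0$ denote $G$ evaluated at $Y=U\varphi$. We have

$$\Phi\Psi\le\Gamma,\qquad\Phi^2(\eta_0+X_1^2)\lesssim\Gamma,\qquad\Phi^2X_2^2\le\Gamma X_1X_2.$$

Hence

$$|\varphi(G-G_0)|\lesssim\big(e^{-\delta\lambda}\Phi^2+e^{\delta\lambda}\Gamma\big)\big(\eta_0+X_1^2+e^{2\delta\lambda}X_2^2\big)\lesssim e^{-\delta\lambda}\Gamma. \tag{A6}$$

As $\int|\varphi G_0|=O(\Gamma)$, we obtain $\beta=O(\Gamma)$. Together with (A5), this gives $|Y-U\varphi|\lesssim e^{-4\delta\lambda}\Phi+\Psi$, which strictly improves (A4). So (A4)–(A6) hold up to $2\pi$.

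Finally, $\beta(\tau_1)$ and $\int_0^{\tau_1}\varphi G_0$ are $o(\Gamma)$. Therefore

$$-\beta(2\pi)=\Gamma\big[(1+s(\theta))U-U^3+o(1)\big],\qquad e^{-2\pi k}\alpha(2\pi)=o(1).$$

By (A3), $f_\theta-(T_\theta,0)\to0$ uniformly on the complex neighbourhood. This difference is holomorphic in $(\omega,\theta,u,v)$, so Cauchy's estimates give (3) for large $p$. ∎

## Appendix B: The measure of the valley sets

For a map on $[0,1]^d$, let $\|\cdot\|_r$ be the largest supremum of its derivatives of orders $1,\dots,r$. A *chart* is a map $\psi$ of the cube into itself with $\|\psi\|_r\le1$. We use the following result.

**Yomdin–Gromov lemma** [16]. Let $\phi:[0,1]^d\to\mathbb R^l$ satisfy $\|\phi\|_r\le M$, with $M\ge1$. Then $\{|\phi|\le1\}$ is covered by the images of at most $C(d,l,r)M^{d/r}$ charts $\psi$ with $\|\phi\circ\psi\|_r\le1$.

After discarding charts that miss this set, we also have $|\phi\circ\psi|\le C(d,l)$.

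Now let $\phi$ be scalar with $\|\phi\|_r\le1$, and let $0<\delta\le1$. Apply the lemma to $\nabla\phi/\delta$, with $r-1$ in place of $r$. On each resulting chart, $\phi$ varies by at most $C\delta$. This gives a form of Yomdin's quantitative Sard theorem [17]:

$$\big|\phi(\{|\nabla\phi|\le\delta\})\big|\le C\delta^{1-d/(r-1)}. \tag{B1}$$

**Lemma 6.** Consider a family of one or two orbit segments of (3), with $t$ steps in total, parametrized by $[0,1]^d$ with $d\le6$. Suppose that $\omega$, all the phases, and the initial values of $z/K$ are affine functions with derivatives at most $L$, where $L\ge1$. Then the cube is covered by at most $CL^6K^{7t/r}$ charts, on each of which $\omega$, all the phases and all $z_i/K$ have $\|\cdot\|_r\le1$.

*Proof.* A subdivision into $CL^6$ cubes controls the affine functions. Composing an already controlled function with a chart gives norm at most $C$, and a bounded subdivision restores the bound 1. This works simultaneously for any number of functions.

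Suppose that $\|z_i/K\|_r\le1$ on a chart. Cover $[-3K,3K]$ by $O(\log K)$ intervals, each with a centre $\bar u$ and radius $c(1+|\bar u|)$. For each interval, apply the Yomdin–Gromov lemma to

$$\frac{u_i-\bar u}{c(1+|\bar u|)}.$$

This produces at most $CK^{6/r}\log K$ charts in all.

If $c$ is small, then $1+|u_i|$ is comparable to $1+|\bar u|$ on each new chart. Since $|g^{(j)}(u)|\le C(1+|u|)^{-j}$, the chain rule gives $\|g(u_i)\|_r\le C$. By (3), also $\|e(\omega,\theta_i,z_i)\|_r\le C$. Hence $\|z_{i+1}/K\|_r\le C$.

After a bounded subdivision, this step has multiplied the number of charts by at most $K^{7/r}$. ∎

*Proof of Lemma 2.* We may assume that $\mu\le1-\varepsilon$. For $w=0$ we have $|V_0|\le CK^{-1/3}$. Resonance at this level requires $n\omega\in I-I$ modulo 1 for some $1\le n\le256$, which excludes measure at most $CK^{-1/3}$. Both bounds are smaller than $K^{-1/10}$.

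Now consider a valley of width $w\ge1$ at time 0 and phase $\theta$. Normalize $|\ell_0|=1$, so that $|\ell_i|\le K^{-|i|/4}$. Every variation of the segment satisfies

$$dz_{i+1}=Df_{\theta_i}\,dz_i+\partial_\theta f_{\theta_i}\,(d\theta+i\,d\omega)+\partial_\omega e\,d\omega .$$

Multiply by $\ell_{i+1}$ and sum over $-w\le i<w$. The sum telescopes to

$$\ell_w\,dz_w-\ell_{-w}\,dz_{-w}=a_1(d\theta-d\omega)+a_2\,d\omega,$$

where

$$a_1=\sum_i\ell_{i+1}\partial_\theta f_{\theta_i},\qquad a_2=\sum_i\ell_{i+1}\big[(i+1)\partial_\theta f_{\theta_i}+\partial_\omega e\big].$$

By (5), the term $i=-1$ of $a_1$ has modulus at least $cK$. The other terms sum to $O(K^{3/4})$, and likewise $a_2=O(K^{3/4})$. On any chart from Lemma 6, at a point representing such a valley, we therefore have

$$|\nabla\theta-(1-\zeta)\nabla\omega|\le CK^{-w/4},\qquad\text{where }\zeta=a_2/a_1,\quad|\zeta|\le\tfrac14. \tag{B2}$$

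First fix $\omega$, and parametrize segments by $(\theta,z_{-w})$. Then (B2) gives $|\nabla\theta|\le CK^{-w/4}$ at valleys.

Next let $\omega$ vary, and take two segments with central phases $\theta$ and $\theta+n\omega$. There are six parameters: $\omega$, $\theta$ and the two initial points. If both segments have valleys, subtracting the two instances of (B2) gives

$$(n-\tfrac12)|\nabla\omega|\le CK^{-w/4}.$$

In both cases Lemma 6 applies with $t\le4w$ and $L\le C(w+1)^2$. On each chart, apply (B1) to $\theta$ in the first case and to $\omega$ in the second. In the second case, also sum over $n\le256(w+1)^2$. Both $|V_w|$ and the measure of the frequencies resonant at level $w$ are then at most

$$C(w+1)^{14}K^{0.028w}K^{-0.99w/4}\le K^{-w/5}\le K^{-(w+1)/10}.$$

Summing over $w\ge0$ completes the proof. ∎
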